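\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent{\bf #1}\ }
\newcommand{\proof}{\par\vspace{2mm}\noindent{\it Proof.}\ }
\newcommand{\remark}{\par\vspace{4mm}\noindent{\it Remark.}\ }
\newcommand{\qed}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\begin{center}
{\LARGE The Exact Gindikin Set of Hyperbolic Ternary Forms}

\vspace{14pt}
Claude. Autonomous unpublished manuscript

\vspace{24pt}
ABSTRACT
\end{center}

Let $d\ge2$ and $\beta>0$. We prove that $p^{-\beta}$ is completely
monotone for every hyperbolic form $p$ of degree $d$ in three variables
if and only if $\beta\ge\min(1/2,\,2/d)$. More generally, a product of
negative powers of hyperbolic ternary forms is completely monotone as soon
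as its total order is at least $2$, and the constant $2$ is optimal.

\section{Introduction}

A negative power $p^{-\beta}$ of a hyperbolic polynomial is the Laplace
transform of a distribution, called its Riesz distribution \cite{Gar}.
This distribution is a positive measure exactly when $p^{-\beta}$ is
completely monotone. The question of which exponents have this property
goes back to Szeg\H{o}'s work on a problem of Friedrichs and Lewy
\cite{Sze}, which concerns the ternary form $x_1x_2+x_1x_3+x_2x_3$.
For the determinant of a generic real symmetric $d\times d$ matrix the
answer is the Gindikin set \cite{Gin}
\begin{equation}\label{gindikin}
\Bigl\{0,\frac12,1,\dots,\frac{d-2}{2}\Bigr\}\cup
\Bigl[\frac{d-1}{2},\infty\Bigr).
\end{equation}
Scott and Sokal \cite{SS} studied the question systematically and answered
it for quadratic forms. For general hyperbolic polynomials it was pursued
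in \cite{MSUZ} and \cite[Section 4]{KMS}.

Wei \cite{Wei} has recently proved the conjecture of \cite{MSUZ} that
some exponent always works: in $n$ variables every $\beta\ge4096n^2$ does.
The exact range has remained open even for $n=3$, the first case in which
a hyperbolic form need not split into linear factors. Let $\Lambda_d$ be
the set of $\beta\ge0$ such that $p^{-\beta}$ is completely monotone for
every hyperbolic ternary form $p$ of degree $d$. Every such form is a
symmetric determinant \cite{HV,LPR}, so $\Lambda_d$ contains the set
(\ref{gindikin}) \cite[Theorem 1.3]{SS}. To our knowledge, the exponents
known to lie in $\Lambda_d$ were thus the multiples of $1/2$ and the real
numbers $\beta\ge\min\{(d-1)/2,\,36864\}$.

Here we determine $\Lambda_d$ in every degree $d\ge2$:
\begin{equation}\label{main}
\Lambda_d=\{0\}\cup\Bigl[\min\Bigl(\frac12,\frac2d\Bigr),\infty\Bigr).
\end{equation}
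In contrast with (\ref{gindikin}), there are no isolated positive
exponents, and the threshold tends to zero as the degree grows.
The proof uses Hein\"avaara's tracial joint spectral measure \cite{Hei}
to show that the Riesz distribution, after exponential damping, has
nonnegative integrals along lines. When $\beta d>2$, homogeneity allows us
to recover the distribution from the lines through the origin. A conic
together with a multiple secant line shows that the resulting threshold
is the true one.

Section 2 collects the facts we need on hyperbolic forms and Riesz
distributions. Section 3 proves positive definiteness on planes, and
Section 4 deduces complete monotonicity from it. In Section 5 we compute
the extremal example, complete the proof of (\ref{main}), and obtain a
sharp positivity theorem for three matrices. Section 6 describes what
remains open.

\section{Hyperbolic forms and Riesz distributions}

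\head{Definition 2.1}
A real homogeneous polynomial $p$ of degree $d\ge1$ on $\R^3$ is
hyperbolic with respect to $e\in\R^3$ if $p(e)>0$ and, for each
$x\in\R^3$, all roots of $t\mapsto p(te-x)$ are real. Its cone $C(p)$ is
the set of $x$ for which all these roots are positive.

\vspace{4mm}
We use the Helton--Vinnikov theorem in the following form.

\head{Theorem 2.1} \cite{HV,LPR}
{\it If $p$ is as above and $p(e)=1$, there is a linear map $A$ from
$\R^3$ to the real symmetric $d\times d$ matrices such that $A(e)=I$ and
$p(x)=\det A(x)$.}

\vspace{4mm}
Positive constant factors play no role below. The cone $C(p)$ is the open
convex cone on which $A(x)$ is positive definite. For $x\in C(p)$ put
$A_x(\xi)=A(x)^{-1/2}A(\xi)A(x)^{-1/2}$. Then $p$ has no zeros on the tube
$C(p)+i\R^3$, and its holomorphic logarithm there is
\begin{equation}\label{logp}
\log p(x+i\xi)=\log p(x)+\tr\log\bigl(I+iA_x(\xi)\bigr),
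\end{equation}
with the principal branch on the right. In particular
\begin{equation}\label{bound}
|p(x+i\xi)|\ge p(x),\qquad
|\operatorname{Im}\log p(x+i\xi)|\le \pi d/2 .
\end{equation}

\head{Definition 2.2}
A smooth function $F$ on an open convex cone $C$ is completely monotone if
\begin{equation}\label{cm}
(-1)^kD_{v_1}\cdots D_{v_k}F(x)\ge0
\qquad(k\ge0,\ \ x,v_1,\dots,v_k\in C),
\end{equation}
where $D_v$ is the derivative in the direction $v$.

\vspace{4mm}
This property is preserved by products. By the
Bernstein--Hausdorff--Widder--Choquet theorem \cite[Theorem 2.2]{SS}, it
holds if and only if $F(x)=\int e^{-\ip xy}\,d\nu(y)$ on $C$ for a positive
measure $\nu$ on the dual cone
$C^*=\{y:\ip xy\ge0\mbox{ for all }x\in C\}$.

Let $p_1,\dots,p_s$ be ternary forms of degrees $d_1,\dots,d_s$, all
hyperbolic with respect to the same $e$, and let
$\beta_1,\dots,\beta_s>0$. We set
\begin{equation}\label{F}
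F=\prod_{j=1}^s p_j^{-\beta_j},\qquad
C=\bigcap_{j=1}^sC(p_j),\qquad
m=\sum_{j=1}^s\beta_jd_j ,
\end{equation}
and call $m$ the order of $F$. The function $F$ is holomorphic on
$C+i\R^3$ and homogeneous of degree $-m$, and $|F(x+i\xi)|\le F(x)$.

For $\psi\in C_c^\infty(\R^3)$ the entire function
$\psi^\sharp(z)=\int e^{\ip zy}\psi(y)\,dy$ decreases rapidly in
$\operatorname{Im}z$, locally uniformly in $\operatorname{Re}z$.
As in \cite{Gar}, the Riesz distribution $R$ of $F$ is defined by
\begin{equation}\label{riesz}
R(\psi)=\frac1{(2\pi)^3}\int_{\R^3}F(x+i\xi)\,\psi^\sharp(x+i\xi)\,d\xi ,
\qquad x\in C .
\end{equation}
By Cauchy's theorem this does not depend on $x$. With the convention
$\hat u(\xi)=\int e^{-i\ip\xi y}u(y)\,dy$, formula (\ref{riesz}) says that
$e^{-\ip x\cdot}R$ is tempered and has Fourier transform $F(x+i\xi)$.
The following facts are standard.

\head{Proposition 2.1}
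{\it The distribution $R$ is homogeneous of degree $m-3$ and is supported
in $C^*$. Moreover the following are equivalent:}
\begin{enumerate}
\item[(a)] {\it $R$ is a positive measure;}
\item[(b)] {\it $F$ is completely monotone on $C$;}
\item[(c)] {\it $F$ is completely monotone on some nonempty open convex
subcone of $C$.}
\end{enumerate}
{\it In that case $R$ is the only positive measure with Laplace transform
$F$.}

\proof
For $\psi_t(y)=\psi(y/t)$, $t>0$, we have
$\psi_t^\sharp(z)=t^3\psi^\sharp(tz)$. Hence $R(\psi_t)=t^mR(\psi)$, which
is the homogeneity. Suppose that $\ip xy\le-\delta<0$ on $\supp\psi$ for
some $x\in C$. Integration by parts gives
\[
|\psi^\sharp(tx+i\xi)|\le c\,(1+t)^4e^{-\delta t}(1+|\xi|)^{-4}.
\]
Using $tx$ in (\ref{riesz}) and letting $t\to\infty$, we get $R(\psi)=0$.
Thus $\supp R\subset C^*$.

Assume (a). The positive tempered measure $e^{-\ip x\cdot}R$ has the
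bounded continuous Fourier transform $F(x+i\xi)$. Pairing it with
$e^{-\varepsilon|y|^2}$ and letting $\varepsilon\to0$ shows that its mass
is $F(x)$. This gives (b), and (b) implies (c).

Assume (c). On the subcone, $F$ is the Laplace transform of a positive
measure $\nu$. By analytic continuation $e^{-\ip x\cdot}\nu$ has Fourier
transform $F(x+i\xi)$ for $x$ in the subcone. Hence $R=\nu$.
\qed

\section{Restriction to planes}

We call a continuous function on a real vector space positive definite if
it is the Fourier transform of a finite positive measure. By Bochner's
theorem this class is closed under products, under positive mixtures, and
under pointwise limits that are continuous.

The input of this section is the main theorem of \cite{Hei}.

\head{Theorem 3.1} (Hein\"avaara)
{\it For Hermitian matrices $B_1,B_2$ of the same size there is a positive
measure $\mu$ on $\R^2$ with the following property. Let $f$ be a
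measurable function on $\R$ such that $f(t)/t$ is locally integrable, and
put
\[
H(f)(\lambda)=\int_0^1\frac{1-t}{t}\,f(\lambda t)\,dt .
\]
Then for all $u,v\in\R$,}
\begin{equation}\label{tjsm}
\tr H(f)(uB_1+vB_2)=\int_{\R^2}f(au+bv)\,d\mu(a,b).
\end{equation}

\head{Proposition 3.1}
{\it Let $F$ be as in (\ref{F}), of any order. For every $x\in C$ and every
two-dimensional subspace $L\subset\R^3$, the function
$\xi\mapsto F(x+i\xi)$ is positive definite on $L$.}

\proof
It is enough to treat a single factor $p^{-\beta}$. Choose a basis
$\xi_1,\xi_2$ of $L$, and let $\mu$ be the measure attached to
$B_1=A_x(\xi_1)$ and $B_2=A_x(\xi_2)$. Taking $f(t)=|t|$ in (\ref{tjsm})
gives
\begin{equation}\label{moment}
\int(|a|+|b|)\,d\mu(a,b)=\tfrac12\bigl(\tr|B_1|+\tr|B_2|\bigr)<\infty .
\end{equation}

Next take $f(t)=(1+it)^{-2}-1$, which satisfies $|f(t)|\le2|t|$. For
$|t|<1$ we have $f(t)=\sum_{k\ge1}(k+1)(-it)^k$, and $H$ multiplies $t^k$
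by $1/(k(k+1))$. So $H(f)(\lambda)=-\log(1+i\lambda)$ for $|\lambda|<1$.
Both sides are real analytic, so this holds for all real $\lambda$. We
apply (\ref{tjsm}) to the real and imaginary parts of $f$. With
(\ref{logp}) we obtain
\begin{equation}\label{levy}
\Bigl(\frac{p(x+iu\xi_1+iv\xi_2)}{p(x)}\Bigr)^{-\beta}
=\exp\Bigl\{\beta\int\Bigl[\frac1{(1+i(au+bv))^{2}}-1\Bigr]\,
d\mu(a,b)\Bigr\}.
\end{equation}

For fixed $(a,b)$ the function
\[
(1+i(au+bv))^{-2}=\int_0^\infty r\,e^{-r}\,e^{-ir(au+bv)}\,dr
\]
is positive definite in $(u,v)$. Let $\mu_\varepsilon$ be the restriction
of $\mu$ to $\{|a|+|b|>\varepsilon\}$, which is finite by (\ref{moment}).
With $\mu_\varepsilon$ in place of $\mu$, the right side of (\ref{levy}) is
a positive constant times the exponential of a positive definite function.
It is therefore positive definite. By (\ref{moment}) and dominated
convergence, it tends pointwise to the continuous function on the left as
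$\varepsilon\to0$.
\qed

\remark
If $L$ contains $x$, then $p$ splits into linear factors on $L$ and the
proposition is elementary. The next section needs the planes that do not
meet $C$.

\section{Positive Riesz distributions}

\head{Theorem 4.1}
{\it Let $F$ be as in (\ref{F}). If $m\ge2$, then $F$ is completely
monotone on $C$.}

\proof
We may assume $m>2$. Indeed, for $m=2$ we can apply that case to
$F^{1+\varepsilon}$ and let $\varepsilon\to0$ in (\ref{cm}).

We first smooth $R$ without losing its homogeneity. Choose $\delta>0$ and a
compact neighbourhood $U$ of the identity in $SO(3)$ such that
$g(e+v)\in C$ whenever $g\in U$ and $|v|\le\delta$. Let $\varphi\ge0$ be a
smooth function on $SO(3)$ with support in $U$ and Haar integral $1$. Put
\[
R_\varphi=\int\varphi(g)\,(R\circ g)\,dg,\qquad
\Phi(\xi)=\int\varphi(g)\,F(ge+ig\xi)\,dg .
\]

Away from the origin, $R$ is the product of $|y|^{m-3}$ with a distribution
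on the unit sphere. Since $SO(3)$ acts transitively on the sphere,
averaging against $\varphi$ turns that distribution into a smooth function
$T$. Thus
\begin{equation}\label{polar}
R_\varphi(y)=|y|^{m-3}\,T(y/|y|)
\end{equation}
on $\R^3\setminus\{0\}$. The right side is locally integrable. The
difference of the two sides is supported at the origin and is homogeneous
of degree $m-3>-3$, so it is zero. Hence (\ref{polar}) holds on all of
$\R^3$.

If $y\in\supp R_\varphi$, then $gy\in C^*$ for some $g\in U$. It follows
that $\ip{e+v}y\ge0$ for all $|v|\le\delta$, that is,
\begin{equation}\label{support}
\ip ey\ge\delta|y|\qquad\mbox{on }\supp R_\varphi .
\end{equation}
Therefore $G(y)=e^{-\ip ey}R_\varphi(y)$ satisfies
\begin{equation}\label{Gbound}
|G(y)|\le c\,|y|^{m-3}e^{-\delta|y|}.
\end{equation}
So $G$ is integrable, and $\hat G=\Phi$ by (\ref{riesz}).

Fix a unit vector $\omega$ with $\ip e\omega>0$, and integrate $G$ along
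the lines parallel to $\omega$:
\[
X(w)=\int_{\R}G(w+t\omega)\,dt,\qquad w\in\omega^\perp .
\]
The function $X$ is integrable on the plane $\omega^\perp$, and its Fourier
transform is the restriction of $\Phi$ to that plane. For each $g\in U$,
Proposition 3.1 applies at the point $ge$ and the plane $g(\omega^\perp)$.
So this restriction is positive definite, and $X\ge0$ almost everywhere.

For $w\in\omega^\perp$ with $|w|\le1$ we have
$|t|\le|w+t\omega|\le1+|t|$. By (\ref{Gbound}),
\[
|G(w+t\omega)|\le c\,\bigl(|t|^{m-3}+(1+|t|)^{m-3}\bigr)e^{-\delta|t|},
\]
and the right side is integrable in $t$ because $m>2$. Since $G$ is
continuous away from the origin, $X$ is continuous at $w=0$. Hence
$X(0)\ge0$. By (\ref{support}), $G(t\omega)=0$ for $t<0$, and so
\[
0\le X(0)=T(\omega)\int_0^\infty t^{m-3}e^{-t\ip e\omega}\,dt
=\frac{\Gamma(m-2)}{\ip e\omega^{m-2}}\;T(\omega).
\]

Thus $T(\omega)\ge0$ when $\ip e\omega>0$. For the other $\omega$ we have
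$T(\omega)=0$ by (\ref{support}). Therefore $R_\varphi\ge0$. As the support
of $\varphi$ shrinks to the identity, $R_\varphi$ tends to $R$ in the sense
of distributions. So $R\ge0$, and Proposition 2.1 finishes the proof.
\qed

\remark
The use of homogeneity to remove one integration from (\ref{riesz}) is the
classical idea behind the Herglotz--Petrovsky formulas, see \cite{ABG}. In
the language of differential equations, Theorem 4.1 says that in two space
dimensions the operator $\prod_jp_j(\partial)^{\beta_j}$ has a nonnegative
forward fundamental solution whenever its order is at least $2$.

\vspace{4mm}
For $d\ge4$, Theorem 4.1 supplies all the positive exponents in
(\ref{main}). In lower degrees we add a Gaussian integral, which is the
first step of the Bartlett decomposition of a Wishart matrix.

\head{Proposition 4.1}
{\it Let $p$ be a hyperbolic ternary form of degree $d\in\{2,3\}$. Then
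$p^{-\beta}$ is completely monotone on $C(p)$ for all $\beta\ge1/2$.}

\proof
Write $p=\det A$ as in Theorem 2.1. We claim that there is a hyperplane
$W\subset\R^d$ for which the compression $B(x)$ of $A(x)$ to $W$ has
determinant equal to a product of linear forms, each positive on $C(p)$.

For $d=2$ any $W$ will do. For $d=3$, the middle eigenvalue of $A(x)$ is a
continuous odd function of $x$, so it vanishes at some $x_0\ne0$. The
quadratic form of $A(x_0)$ is then a difference of two squares, possibly
zero, and it vanishes identically on some plane $W$. For this $W$ we have
$B(x_0)=0$ and $B(e)=I$. So the matrices $B(x)$ lie in the span of $I$ and
one symmetric matrix. They are simultaneously diagonalizable, and the claim
follows.

In an orthonormal basis adapted to $W$ write
\[
A(x)=\begin{pmatrix}a&b^{T}\\ b&B\end{pmatrix},\qquad
q=\det B,\qquad h=a-b^TB^{-1}b ,
\]
so that $p=qh$. For $x\in C(p)$, integration first over $v$ and then over
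$t$ gives
\[
\int_0^\infty\!\!\int_{\R^{d-1}}t^{\beta-1}
e^{-(ta+2\sqrt t\,b^Tv+v^TBv)}\,dv\,dt
=\pi^{(d-1)/2}\,\Gamma(\beta)\,q^{-1/2}h^{-\beta}.
\]
The expression $ta+2\sqrt t\,b^Tv+v^TBv$ is linear in $x$ and positive on
$C(p)$. Hence $q^{-1/2}h^{-\beta}$ is completely monotone. By the claim, so
is $q^{-(\beta-1/2)}$. The product of these two functions is $p^{-\beta}$.
\qed

The case $d=2$ of this proposition is classical, see
\cite[Theorem 1.9]{SS}.

\section{A conic and a secant line}

In this section
\[
Q=x_1x_3-x_2^2,\qquad F_{\beta,\gamma}=Q^{-\beta}x_2^{-\gamma},\qquad
C=\{x_1>0,\ x_2>0,\ Q>0\}.
\]
Both $Q$ and $x_2$ are hyperbolic with respect to $e=(2,1,2)$, and $C$ is
the intersection of their cones. For $\beta,\gamma>0$ let
$R_{\beta,\gamma}$ be the Riesz distribution of $F_{\beta,\gamma}$.

\head{Lemma 5.1}
{\it Let $\beta,\gamma>0$. On the open set
$\Omega=\{y_1>0,\ y_3>0,\ y_2>2\sqrt{y_1y_3}\}$ the distribution
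$R_{\beta,\gamma}$ is the function}
\begin{equation}\label{kernel}
\frac{(y_1y_3)^{\beta-1}\,y_2^{\gamma-1}}{\Gamma(\beta)^2\,\Gamma(\gamma)}\;
{}_2F_1\Bigl(\frac{1-\gamma}2,\ 1-\frac\gamma2;\ \beta;\
\frac{4y_1y_3}{y_2^2}\Bigr).
\end{equation}

\proof
Suppose first that $\beta>1/2$. Let $\nu_\beta$ be the probability measure
on $(-1,1)$ proportional to $(1-u^2)^{\beta-3/2}du$. Its odd moments vanish,
and its moment of order $2k$ is $(\frac12)_k/(\beta)_k$, where
$(a)_k=a(a+1)\cdots(a+k-1)$. Since $(2k)!=4^k(\frac12)_k\,k!$, we have
\[
\int e^{-2x_2u\sqrt{y_1y_3}}\,d\nu_\beta(u)
=\sum_{k\ge0}\frac{(x_2^2\,y_1y_3)^k}{k!\,(\beta)_k}.
\]
Integrate this series of positive terms over $y_1,y_3>0$ against
$\Gamma(\beta)^{-2}(y_1y_3)^{\beta-1}e^{-x_1y_1-x_3y_3}$. For $x\in C$ the
result is
\[
\sum_{k\ge0}\frac{(\beta)_k}{k!}\,x_2^{2k}(x_1x_3)^{-\beta-k}=Q^{-\beta}.
\]
Also $x_2^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty
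r^{\gamma-1}e^{-x_2r}dr$. By Proposition 2.1, $R_{\beta,\gamma}$ is
therefore the image of the measure
\[
\frac{(y_1y_3)^{\beta-1}\,r^{\gamma-1}}{\Gamma(\beta)^2\,\Gamma(\gamma)}\,
dy_1\,dy_3\,dr\,d\nu_\beta(u)
\]
under the substitution $y_2=r+2u\sqrt{y_1y_3}$. Its density on $\Omega$ is
\[
\frac{(y_1y_3)^{\beta-1}}{\Gamma(\beta)^2\,\Gamma(\gamma)}
\int\bigl(y_2-2u\sqrt{y_1y_3}\bigr)^{\gamma-1}d\nu_\beta(u).
\]
The binomial series for the integrand converges uniformly in $u$.
Inserting the moments of $\nu_\beta$ and using
$(1-\gamma)_{2k}=4^k(\frac{1-\gamma}2)_k(1-\frac\gamma2)_k$, we obtain
(\ref{kernel}).

Now fix $\gamma$ and $\psi\in C_c^\infty(\Omega)$. By (\ref{bound}), the
integral (\ref{riesz}) defining $R_{\beta,\gamma}(\psi)$ is holomorphic in
$\beta$ for $\operatorname{Re}\beta>0$. So is the integral of $\psi$
against (\ref{kernel}), because $4y_1y_3/y_2^2$ stays in a compact subset
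of $(0,1)$ on $\supp\psi$. The two agree for real $\beta>1/2$, and hence
for all $\beta>0$.
\qed

\head{Theorem 5.1}
{\it Let $\beta>0$ and $\gamma\ge0$. The function $F_{\beta,\gamma}$ is
completely monotone on $C$ if and only if $\beta\ge1/2$ or
$2\beta+\gamma\ge2$.}

\proof
The function $x_2^{-\gamma}$ is completely monotone on $C$. So the first
condition is sufficient by Proposition 4.1. The second is sufficient by
Theorem 4.1.

Conversely, suppose that $F_{\beta,\gamma}$ is completely monotone, with
$\beta<1/2$ and $\gamma<2-2\beta$. Multiplication by a negative power of
$x_2$ preserves complete monotonicity, so we are free to increase $\gamma$.
As $\beta<1/2$, we have $\frac32-\beta<2-2\beta$, and we may assume that
\[
\tfrac32-\beta<\gamma<2-2\beta .
\]
Then $m=2\beta+\gamma$ lies in $(\frac32,2)$. By Gauss's summation formula,
\[
\lim_{w\uparrow1}\ {}_2F_1\Bigl(\frac{1-\gamma}2,\ 1-\frac\gamma2;\ \beta;\
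w\Bigr)
=\frac{\Gamma(\beta)\,\Gamma(\beta+\gamma-\frac32)}
{\Gamma(\frac{m-1}2)\,\Gamma(\frac{m-2}2)} .
\]
Three of these Gamma factors have positive arguments. The fourth has
argument $\frac{m-2}2\in(-\frac14,0)$ and is negative. So (\ref{kernel}) is
negative on a nonempty open subset of $\Omega$. This contradicts
Proposition 2.1.
\qed

In particular, the constant $2$ in Theorem 4.1 cannot be lowered. We can
now prove (\ref{main}).

\head{Theorem 5.2}
{\it Let $d\ge2$ and $\beta>0$. The following are equivalent:}
\begin{enumerate}
\item[(a)] {\it $\beta\ge\min(1/2,\,2/d)$;}
\item[(b)] {\it $p^{-\beta}$ is completely monotone on $C(p)$ for every
hyperbolic ternary form $p$ of degree $d$;}
\item[(c)] {\it $P_d^{-\beta}$ is completely monotone on $C$, where
$P_d=(x_1x_3-x_2^2)\,x_2^{d-2}$.}
\end{enumerate}

\proof
Assume (a). If $d\ge4$ then $\beta d\ge2$, and (b) follows from Theorem
4.1. If $d\le3$ then $\beta\ge1/2$, and (b) is Proposition 4.1. Next, (b)
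implies (c) because $P_d$ is hyperbolic and $C\subset C(P_d)$. Finally,
$P_d^{-\beta}=F_{\beta,(d-2)\beta}$. So by Theorem 5.1, (c) implies that
$\beta\ge1/2$ or $\beta d\ge2$, which is (a).
\qed

\remark
The threshold is the same if only nonsingular curves are allowed in (b).
If (a) fails, one of the inequalities (\ref{cm}) for $P_d^{-\beta}$ is
strictly violated. This violation, and the membership of
$x,v_1,\dots,v_k$ in the cone, persist for all nearby forms hyperbolic with
respect to $e$. By Nuij's theorem \cite{Nui}, every such form is a limit of
interior points of the set of hyperbolic forms. Hence $P_d$ is a limit of
nonsingular hyperbolic forms.

\vspace{4mm}
For two positive semidefinite matrices, all Taylor coefficients of
$\det(I-t_1A_1-t_2A_2)^{-\beta}$ are nonnegative for every $\beta>0$. This
follows by exponentiation from Stahl's theorem \cite{Sta} in the form of
Lieb and Seiringer \cite{LS}, which says that $\tr(t_1A_1+t_2A_2)^k$ has
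nonnegative coefficients. Theorem 5.2 gives a sharp counterpart for three
matrices.

\head{Corollary 5.1}
{\it Let $d\ge2$ and $\beta>0$. The Taylor coefficients at the origin of
\begin{equation}\label{three}
\det(I-t_1A_1-t_2A_2-t_3A_3)^{-\beta}
\end{equation}
are nonnegative for all positive semidefinite Hermitian $d\times d$
matrices with $A_1+A_2+A_3=I$ if and only if $\beta\ge\min(1/2,\,2/d)$.}

\proof
The form $p(x)=\det(x_1A_1+x_2A_2+x_3A_3)$ is hyperbolic with respect to
$(1,1,1)$, and the coordinate vectors lie in the closure of its cone. The
function (\ref{three}) is $p(1-t_1,1-t_2,1-t_3)^{-\beta}$. So sufficiency
follows from Theorem 5.2 and (\ref{cm}).

Conversely, suppose that the coefficients are always nonnegative. Write
$P_d=\det A$ with $A$ linear and positive definite on $C$, and choose a
basis $v_1,v_2,v_3$ of $\R^3$ contained in $C$. For
$x=c_1v_1+c_2v_2+c_3v_3$ with all $c_j>0$, the matrices $A_j=c_jA_x(v_j)$
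are positive definite and have sum $I$. For these matrices (\ref{three})
equals
\[
P_d(x)^{\beta}\,P_d\Bigl(x-\sum_jt_jc_jv_j\Bigr)^{-\beta}.
\]
Hence $P_d^{-\beta}$ is completely monotone on the open cone spanned by the
$v_j$. By Proposition 2.1 it is completely monotone on $C$, and Theorem 5.2
gives the bound on $\beta$.
\qed

\section{Discussion}

We have found all exponents that work for every hyperbolic ternary form of
a given degree, and a single form $P_d$ that excludes all the others. The
sufficiency applies to a hyperbolic form in any number of variables after
restriction to a three-dimensional subspace meeting its cone. For example,
let $\beta\ge2/d$ lie outside the set (\ref{gindikin}). There is then no
Wishart law of shape $\beta$ on $d\times d$ matrices. Nevertheless its
formal marginal on any three linear statistics is a probability
distribution, provided their span contains a positive definite matrix.

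The decrease of the threshold with the degree is special to three
variables. In four variables the form $(x_1x_3-x_2^2)\,x_4^{d-2}$ has no
completely monotone power with exponent $-\beta$ for $0<\beta<1/2$,
whatever $d$ is. This is seen by fixing $x_4$ and using Theorem 5.1 with
$\gamma=0$.

We have not determined the exact range for four or more variables, nor the
full set of exponents of each individual ternary form. The conjecture of
Scott and Sokal on elementary symmetric polynomials
\cite[Conjecture 1.11]{SS} also lies outside the scope of these results.

\begin{thebibliography}{99}

\bibitem{Gar}
G{\aa}rding, L. Linear hyperbolic partial differential equations with
constant coefficients. {\it Acta Math.} {\bf 85} (1951), 1--62.

\bibitem{Sze}
Szeg\H{o}, G. \"Uber gewisse Potenzreihen mit lauter positiven
Koeffizienten. {\it Math. Z.} {\bf 37} (1933), 674--688.

\bibitem{Gin}
Gindikin, S.G. Invariant generalized functions in homogeneous domains.
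{\it Funct. Anal. Appl.} {\bf 9} (1975), 50--52.

\bibitem{SS}
Scott, A.D. and Sokal, A.D. Complete monotonicity for inverse powers of
some combinatorially defined polynomials. {\it Acta Math.} {\bf 213}
(2014), 323--392. arXiv:1301.2449.

\bibitem{MSUZ}
Micha{\l}ek, M., Sturmfels, B., Uhler, C. and Zwiernik, P. Exponential
varieties. {\it Proc. London Math. Soc.} {\bf 112} (2016), 27--56.

\bibitem{KMS}
Kozhasov, K., Micha{\l}ek, M. and Sturmfels, B. Positivity certificates via
integral representations. arXiv:1908.04191.

\bibitem{Wei}
Wei, D. Riesz kernels of hyperbolic polynomials: positivity, admissible
exponents and Jordan rigidity. arXiv:2609.31592.

\bibitem{HV}
Helton, J.W. and Vinnikov, V. Linear matrix inequality representation of
sets. {\it Comm. Pure Appl. Math.} {\bf 60} (2007), 654--674.

\bibitem{LPR}
Lewis, A.S., Parrilo, P.A. and Ramana, M.V. The Lax conjecture is true.
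{\it Proc. Amer. Math. Soc.} {\bf 133} (2005), 2495--2499.

\bibitem{Hei}
Hein\"avaara, O. Tracial joint spectral measures. {\it Invent. Math.}
{\bf 239} (2025). arXiv:2310.03227.

\bibitem{ABG}
Atiyah, M.F., Bott, R. and G{\aa}rding, L. Lacunas for hyperbolic
differential operators with constant coefficients I. {\it Acta Math.}
{\bf 124} (1970), 109--189.

\bibitem{Nui}
Nuij, W. A note on hyperbolic polynomials. {\it Math. Scand.} {\bf 23}
(1968), 69--72.

\bibitem{Sta}
Stahl, H.R. Proof of the BMV conjecture. {\it Acta Math.} {\bf 211} (2013),
255--290.

\bibitem{LS}
Lieb, E.H. and Seiringer, R. Equivalent forms of the
Bessis--Moussa--Villani conjecture. {\it J. Stat. Phys.} {\bf 115} (2004),
185--190.

\end{thebibliography}
\end{document}
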